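# Complete desynchronization by charge-balanced pulses: a feedback-free protocol and the minimal charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether charge-balanced pulses can bring a population of noisy coupled phase oscillators to the maximum of its entropy, and at what cost. Existing pulse optimization gives the entropy gain of one weak stimulus applied at a measured phase. We prove two global results. First, if the oscillators rotate sufficiently fast, a fixed periodic train of biphasic pulses keeps the entropy per oscillator within any prescribed $\delta$ of its maximum for all but a fraction $\delta$ of the time. The train uses no feedback and works for every initial state, population size and interaction of given strength, with non-identical frequencies and phase response curves. Second, for identical, rapidly rotating oscillators with coupling $\epsilon$, noise intensity $D$ and phase response curve $Z$ with a nonzero first harmonic, the least charge that converts synchrony into incoherence is $\ln(\epsilon/D)/[2(\max Z'-\min Z')]+O(1)$. The minimum is taken over all charge-balanced waveforms. For such oscillators, the feedback-free train needs only a constant multiple of this charge per period.

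> A weak pulse can strengthen or weaken a collective rhythm, depending on when it arrives. This suggests that a stimulator has to observe the rhythm in order to suppress it. We show that it can use the noise in the population instead. A burst of small pulses squeezes the phases together, a short pause lets the noise act, and a second burst undoes the squeezing and magnifies what the noise has done. Repeating this along different directions randomizes the phases faster than the coupling can order them. We also determine how much charge complete desynchronization requires when the rhythm is observed.

## I. Introduction

Following Tass [1], deep brain stimulation is often modeled as the task of dispersing the phases of a synchronized population by one current common to all units. Mau and Rosenblum [2] studied this task for the noisy Kuramoto–Winfree model and realistic biphasic pulses. They derived the change of the phase entropy to first order in the pulse width, assuming that the population stays in its traveling-wave state and neglecting coupling and noise during the stimulus. Their best stimulus places its two halves at the phases of extremal entropy response. Since the sign of the effect depends on the onset phase, they called for a feedback controller. A first-order step leaves open whether the maximal entropy can be reached, how much charge this takes, and whether another waveform would do better.

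Other approaches do not settle these questions. Refs. [3,4] maximize the Lyapunov exponent of a small phase difference, which is a local criterion. Wilson [5] designed open-loop stimuli whose Floquet exponents destabilize synchrony and stabilize clustered solutions. Tass's double-pulse method [6] resets the population and then hits a calibrated vulnerable phase. Kato et al. [7] and Ito et al. [8] shape the phase distribution by periodic input, the latter with rigorous error bounds, but their oscillators are identical and uncoupled. Recent theorems for coupled networks [9] use feedback, and a recent theory of charge-balanced control [10] concerns linear systems. Minimal-charge waveforms are known for entrainment [11]. We know of no earlier global guarantee for open-loop desynchronization at arbitrary coupling, and of no sharp value for the charge that desynchronization requires. Theorems 1 and 2 below provide both.

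Section II introduces the model and the building blocks of the stimulus. Section III defines the performance measure and bounds the influence of the coupling. Section IV constructs the feedback-free train, and Sec. V finds the minimal charge. Section VI discusses the results and their limits. Two lemmas are proved in the Appendices.

### A. Admissible stimuli

A *pulse* has the form used in Ref. [2]: a current $I$ for a time $\tau$, a gap $\Delta$, and a current $-I/K$ for a time $K\tau$. Its charge $I\tau$ may have either sign, and its net charge is zero. The cost of any charge-balanced current $J$ is

$$Q=\frac12\int|J(t)|\,dt .$$

For a train of pulses, $Q$ is the sum of the values $|I|\tau$.

## II. Population of noisy phase oscillators under pulse trains

### A. The model

We consider

$$d\phi_i=[\Omega+b_i(t)+J(t)Z_i(\phi_i)]\,dt+\sqrt{2D}\,dW_i,\qquad |b_i|\le B, \tag{1}$$

for $i=1,\dots,N$, with independent Wiener processes $W_i$ and $D>0$. The terms $b_i$ are arbitrary non-anticipating processes. They contain the frequency detunings and all interactions, which may involve any network, coupling function or delay. The model of Ref. [2] has

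$$b_i=\omega_i-\Omega+\epsilon R\sin(\theta-\phi_i),\qquad Re^{i\theta}=\frac1N\sum_j e^{i\phi_j},$$

so that $B=\epsilon+\max_i|\omega_i-\Omega|$. Its thermodynamic limit is covered too, for a frequency distribution of bounded support. There, each subpopulation density is the law of a single oscillator of the form (1).

The phase response curves (PRCs) satisfy $|Z_i|,|Z_i'|\le M$ and share a nonvanishing harmonic $n\ge1$:

$$\frac1{2\pi}\int_0^{2\pi}Z_i(\phi)e^{-in\phi}d\phi=\frac{\lambda_i}{2n}e^{i\gamma_i},\qquad \lambda_i\ge\lambda_0>0 . \tag{2}$$

Then $\lambda_i\le 2M$. Any single smooth nonconstant PRC satisfies (2) for some $n$. We drop the index $i$ when treating one oscillator.

We use the rotating frame $\psi=\phi-\Omega t$. Densities $p$ and norms $\|\cdot\|_1,\|\cdot\|_2$ refer to the normalized uniform measure, so incoherence is $p=1$. The letter $C$ denotes positive constants that may change from line to line. They never depend on $N,B,D$ or $\Omega$.

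### B. From single pulses to bursts

Fix a pulse profile $j$ whose first half has unit area and whose total length is at most $\pi/n$. A pulse of charge $q_l$ starting at $t_l$ is $J(t)=q_l\Omega\,j(\Omega(t-t_l))$. The number $\hat\jmath=\int j(x)e^{inx}dx$ is nonzero. Indeed, integration by parts replaces $j$ by its primitive, which is nonnegative and supported on at most half a period of $e^{inx}$.

A *burst* of strength $q\ge0$, direction $\beta$ and integer resolution $P$ consists of $P^2$ pulses, $l=0,\dots,P^2-1$, with

$$t_l=t_0+\frac{2\pi l}{\Omega}\Big(1+\frac1P\Big),\qquad q_l=\frac{2q}{|\hat\jmath|P^2}\cos\Big(\frac{2\pi nl}{P}+\chi\Big), \tag{3}$$

where $\chi=n\Omega t_0+\arg\hat\jmath-\beta-\pi/2$. The burst lasts $t_b=2\pi P(P+1)/\Omega$ and costs at most $2q/|\hat\jmath|$.

As usual for resonant forcing [7,8], the modulation selects one harmonic of the PRC. Let $\Phi_\beta$ be the time-$q$ flow of

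$$\dot\psi=-\frac{\lambda}{n}\sin(n\psi+\gamma+\beta). \tag{4}$$

**Lemma 1.** *For an oscillator with $b=0$,*

$$|\psi(t_0+t_b)-\Phi_\beta(\psi(t_0))|\le Ce^{Cq}\Big(\frac1P+\sqrt D\sup_{0\le t\le t_b}|W(t_0+t)-W(t_0)|\Big),$$

*where $C$ depends only on $n$, $M$ and $j$.*

The proof is in Appendix A.

The flow (4) is of the Möbius type familiar from sine-forced oscillators [12]. Put $r=\lambda q$, $y=nx+\gamma+\beta$ and $Y=n\Phi_\beta(x)+\gamma+\beta$. Then $\tan(Y/2)=e^{-r}\tan(y/2)$, and

$$\Phi_\beta'(x)=\frac1{\cosh r+\sinh r\cos y}=e^{-r}\cos^2\frac Y2+e^{r}\sin^2\frac Y2 . \tag{5}$$

Also, $\Phi_{\beta+\pi}=\Phi_\beta^{-1}$.

### C. Echoes amplify the noise

An *echo* is a burst of direction $\beta$, a wait of duration $v/D$, and a burst of the same strength and direction $\beta+\pi$. In an *ideal* echo, $b=0$ and the bursts are replaced by the instantaneous maps $\Phi_\beta^{\pm1}$. The phase then diffuses freely in the coordinate $\Phi_\beta(x)$. By (5), an ideal echo is the evolution, for a time $w$, of the diffusion with generator $(s_\beta\partial_x)^2$, where

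$$s_\beta(x)=1+\tanh r\,\cos(nx+\gamma+\beta),\qquad w=v\cosh^2r . \tag{6}$$

Thus the noise is amplified exponentially in the charge, though unevenly around the circle.

A *cycle* consists of four echoes with $\beta=0,\pi,\pi/2,3\pi/2$, in this order. It evens out the amplification, because

$$\sum_\beta s_\beta^2=4+2\tanh^2r,\qquad \sum_\beta s_\beta s_\beta'=0 . \tag{7}$$

A similar alternation of squeezing directions is used to amplify Hamiltonians in quantum control [13].

Let $\mathcal T$ denote the action of an ideal cycle on probability distributions.

**Lemma 2.** *There are $w_0,C>0$, depending only on $n$, such that the following hold for all $r\ge0$, all $\gamma$, all $0<w\le w_0$ and every probability measure $\mu$.*

*(a) $\|\mathcal T1-1\|_\infty\le Cw^2$, and $\|\mathcal Tp\|_2^2\le(1+Cw^2)\|p\|_2^2$ for every density $p$.*

*(b) $\|\mathcal T\mu\|_\infty\le Cw^{-1/2}$.*

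*(c) $\|\mathcal T^m\mu-1\|_1\le Cw$ whenever $m\ge Cw^{-1}\ln(1/w)$.*

The proof is in Appendix B. Since $\|p\|_2^2-1\le\|p\|_\infty\|p-1\|_1$, parts (b) and (c) give, for such $m$,

$$\|\mathcal T^m\mu\|_2^2\le1+C\sqrt w . \tag{8}$$

The constants do not depend on $r$. A fixed number of cycles therefore suffices, however short the waits are.

## III. Performance measure: the entropy deficit

Let $\mu_t$ be the joint law of the $N$ phases, $u$ the uniform law on the $N$-torus, and $\mathrm{KL}$ the relative entropy. We use the entropy deficit per oscillator,

$$S(t)=\frac1N\,\mathrm{KL}(\mu_t\,|\,u).$$

It vanishes only for independent uniform phases. Ref. [2] uses the entropy $H=-\int\rho\ln\rho\,d\phi$ of the population-averaged phase density $\rho$. Subadditivity and concavity of entropy give

$$\ln2\pi-S\le H\le\ln2\pi . \tag{9}$$

The deficit also controls every cluster order parameter $z_\nu=N^{-1}\sum_je^{i\nu\phi_j}$, $\nu\ge1$. To see this, recall the entropy inequality

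$$\int f\,d\mu\le \mathrm{KL}(\mu|\mu')+\ln\int e^f d\mu' . \tag{10}$$

Let $g$ be a complex variable with independent standard normal real and imaginary parts, and let $I_0$ be the modified Bessel function. Since $I_0(x)\le e^{x^2/4}$,

$$\int e^{N|z_\nu|^2/2}du=\mathbb E\,I_0\big(|g|/\sqrt N\big)^N\le\mathbb E\,e^{|g|^2/4}=2 .$$

Hence (10) gives

$$\mathbb E|z_\nu|^2\le2S+\frac{2\ln2}{N}. \tag{11}$$

Next we bound the influence of the coupling. Let $\mu_t^0$ be the law obtained by setting all $b_i=0$ from a time $t_0$ onward, and let $p^0$ be its density. Girsanov's theorem gives $\mathrm{KL}(\mu_t|\mu_t^0)\le NB^2(t-t_0)/(4D)$. Using (10) with $f=\ln p^0$, we obtain

$$NS(t)=\mathrm{KL}(\mu_t|\mu_t^0)+\int\ln p^0\,d\mu_t\le2\,\mathrm{KL}(\mu_t|\mu_t^0)+\ln\|p^0\|_2^2 .$$

The density $p^0$ is a mixture of products of the densities $p_{i,x}(t)$ of uncoupled oscillators started at points $x$ at time $t_0$. Convexity of the norm therefore yields

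$$S(t)\le\frac{B^2(t-t_0)}{2D}+\sup_{i,x}\ln\|p_{i,x}(t)\|_2^2 . \tag{12}$$

This estimate holds for every $N$ and every state at $t_0$. It remains to make an uncoupled oscillator nearly uniform in a time much shorter than $D/B^2$.

## IV. Desynchronization without feedback

### A. Main result

Enlarging $B$ if necessary, assume $B\ge D$, and put $\Lambda=1+\ln(B/D)$. If the $\lambda_i$ belong to a known finite set, let $L$ be its size. If only the bounds of Sec. II A are known, put $L=\Lambda$.

**Theorem 1.** *For every $\delta\in(0,1)$ there is a constant $C$, depending only on $\delta,n,M,\lambda_0$ and $j$, with the following property. If $\Omega\ge De^{CL\Lambda}$, there is a periodic pulse train of period $T_s=\delta D/B^2$ such that:*

*(i) The current vanishes outside the first fraction $\delta$ of each period. Each pulse has $|I|\tau\le\delta$, and the cost per period is at most $CL\Lambda$.*

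*(ii) For every $N$, every initial state and all interactions with $|b_i|\le B$,*

$$S(t)\le\delta\qquad\text{for all }t\ge0\text{ with }(t\bmod T_s)\ge\delta T_s .$$

At these times $H\ge\ln 2\pi-\delta$ by (9), and all order parameters obey (11). The train does not depend on the state, the network, the individual frequencies or the phases $\gamma_i$.

### B. Construction and proof

We construct a block of pulses of duration at most $t_*=\delta T_s$ and repeat it with period $T_s$. Note that $Dt_*<1$ and $\ln(1/Dt_*)\le C\Lambda$.

*Step 1: the ideal block.* Take a small $w_*\le w_0$, to be fixed below in terms of $\delta$ and $n$. Choose an integer $m\ge1/w_*$ of order $w_*^{-1}\ln(1/w_*)$ such that (8) holds for all $w\in(w_*/2,w_*]$. Set

$$v_\ell=2^{-\ell}\frac{Dt_*}{32m},\qquad \ell=0,1,\dots$$

Since $v_0\le w_*$, we can define the common strength $q$ of all bursts by $v_0\cosh^2(\lambda_0q)=w_*$. Then $q\le C\Lambda$.

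Different PRCs amplify the noise by very different factors, so we give each its own waiting time. For every $\lambda\in[\lambda_0,2M]$ there is a unique $\ell(\lambda)\ge0$ with

$$w_*/2<v_{\ell(\lambda)}\cosh^2(\lambda q)\le w_* ,$$

and $\ell(\lambda)\le C\Lambda$. *Level* $\ell$ consists of $m$ cycles with $v=v_\ell$. The block runs through the levels $\ell(\lambda)$ of all admissible $\lambda$, in increasing order. It has at most $CL$ levels, and hence at most $CL$ bursts, because $m$ depends only on $\delta$ and $n$. Its waits add up to at most $8mv_0/D=t_*/4$.

Consider an oscillator with a given $\lambda$. Whatever the earlier levels have done, its own level produces $\|p\|_2^2\le1+C\sqrt{w_*}$, by (8). At the later levels its values of $w$ are at most $w_*/2,\,w_*/4,\dots$ By Lemma 2(a), these levels multiply $\|p\|_2^2$ by at most $\exp(Cmw_*^2)$. The constants in these two bounds depend only on $n$, and $mw_*^2\to0$ as $w_*\to0$. We can thus fix $w_*$ so that the ideal block ends with

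$$\|p\|_2\le1+\delta/8$$

for every admissible PRC and every starting point.

*Step 2: the real block.* Use the bursts (3) with $P=\lceil(\Omega/D)^{1/4}\rceil$. Then $Dt_b\le C(D/\Omega)^{1/2}$. By Lemma 1, each burst makes a mean error of at most $Ce^{Cq}(D/\Omega)^{1/4}$.

Drive the real and the ideal uncoupled oscillator by the same noise during the waits. Waits preserve the difference of their phases, and each ideal burst multiplies it by at most $e^{2Mq}$. At the end of the block, therefore,

$$\mathbb E|\psi_{\rm real}-\psi_{\rm ideal}|\le e^{CL\Lambda}(D/\Omega)^{1/4}.$$

Append a final wait of duration $t_*/4$. It convolves both laws with a heat kernel $G$ satisfying $\|G'\|_2\le C(Dt_*)^{-3/4}$, and it does not increase $L^2$ norms. Hence

$$\|p_{\rm real}\|_2\le1+\delta/8+e^{CL\Lambda}(D/\Omega)^{1/4}.$$

Let $\Omega\ge De^{CL\Lambda}$ with a sufficiently large $C$. Then $\|p_{\rm real}\|_2\le1+\delta/4$, the bursts together last at most $t_*/2$, and each pulse has charge at most $Cq/P^2\le\delta$. The cost of the block is at most $CLq\le CL\Lambda$. This proves (i).

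*Step 3: the coupling.* Apply (12) with $t_0$ the start of the current period. After the block, the uncoupled densities evolve by free diffusion, so they keep $\ln\|p_{i,x}\|_2^2\le\delta/2$. The first term in (12) is at most $B^2T_s/(2D)=\delta/2$. This proves (ii). ∎

### C. A particular case: sine coupling and two subpopulations

The example of Ref. [2] has the PRCs

$$Z^-=(1-\cos\phi)e^{3[\cos(\phi-\pi/3)-1]},\qquad Z^+=\cos\phi\;e^{3[\cos(\phi-1.4\pi)-1]} .$$

Clearly $\int Z^+\cos\phi\,d\phi>0$. Also $\int Z^-\sin\phi\,d\phi>0$, because $Z^-(\phi)>Z^-(-\phi)$ on $(0,\pi)$. Thus Theorem 1 applies with $n=1$ and $L=2$, for any coupling and detuning, once $\Omega$ exceeds $D$ times a power of $eB/D$.

For sine coupling in the thermodynamic limit, the blocks can be spaced more widely. Let $\bar S$ be the frequency average of the subpopulation deficits. Inequality (10) and $I_0(x)\le e^{x^2/4}$ give $R^2\le\bar S$. For $J=0$, the Fokker–Planck equation gives $d\bar S/dt\le\epsilon R^2\le\epsilon\bar S$. Extending each pause by $1/\epsilon$ therefore keeps $\bar S\le e\delta$ in the pauses. The mean absolute current is then at most $C\epsilon L\Lambda$.

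## V. The minimal charge

### A. Identical oscillators with a known collective phase

We now take identical oscillators in the thermodynamic limit:

$$\partial_t\rho=-\partial_\phi\big[(\Omega+\epsilon R\sin(\theta-\phi)+JZ)\rho\big]+D\partial_\phi^2\rho , \tag{13}$$

where $\int\rho\,d\phi=1$ and $Re^{i\theta}=\int e^{i\phi}\rho\,d\phi$. In this section $S=\ln2\pi-H$. Put

$$k=\epsilon/D,\qquad h_*=\max Z'-\min Z' .$$

The initial state is the traveling wave $\rho\propto\exp[kR\cos(\phi-\theta)]$, where $R$ is the positive solution of $R=I_1(kR)/I_0(kR)$. It exists for $k>2$ [14]. The standard Bessel asymptotics show that, as $k\to\infty$,

$$k(1-R^2)\to1,\qquad S=\tfrac12\ln k+O(1), \tag{14}$$

and that $\sqrt k\,(\phi-\theta)$ tends in law to a standard normal variable.

**Theorem 2.** *Let $Z\in C^2$ be nonconstant. There are constants $k_0$ and $C$, depending only on $Z$, such that the following hold for $k\ge k_0$.*

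*(a) Let $J$ be any bounded charge-balanced current of finite duration, and let $\Omega$ be arbitrary. If $R(t)\le1/2$ at some time, then*

$$Q\ge\frac{\ln k}{2h_*}-C .$$

*(b) Suppose $Z$ has a nonzero first harmonic and $\Omega$ is sufficiently large, depending on $Z,\epsilon,D$. Then for every initial $\theta$ there is a finite pulse train with*

$$Q\le\frac{\ln k}{2h_*}+C$$

*after which $R=0$ exactly and $H(t)\to\ln2\pi$ exponentially.*

Equation (13) is deterministic, so part (a) also covers currents generated by feedback.

### B. Lower bound

Let $U=k(1-R^2)/2$. The free energy $F=S+U$ is a Lyapunov function of the unstimulated system [14]. Differentiating it along (13), we find

$$\begin{aligned}\dot F={}&-D\int\rho\,\big[\partial_\phi\ln\rho-kR\sin(\theta-\phi)\big]^2d\phi-J\int Z'\rho\,d\phi\\&+\frac k2J\iint\sin(\phi-\phi')\,[Z(\phi)-Z(\phi')]\,\rho(\phi)\rho(\phi')\,d\phi\,d\phi' .\end{aligned}$$

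Define $a(t)=\max_\phi J(t)Z'(\phi)$. Since $\max Z'>0>\min Z'$, we have $|J|\le Ca$. Charge balance gives

$$\int a\,dt=h_*Q . \tag{15}$$

For $x=\phi-\phi'$ reduced to $[-\pi,\pi]$, the mean value theorem gives

$$J\sin x\,[Z(\phi)-Z(\phi')]\le a\,x\sin x\le2a(1-\cos x).$$

The average of $1-\cos x$ is $1-R^2$. Consequently,

$$\dot F\le a\,(2U+C). \tag{16}$$

To close this inequality we bound $U$ by $F$. By (10), $S\ge\kappa R-\ln I_0(\kappa)$ for every $\kappa>0$. Choose $\kappa=1/(1-R^2)$ and use $I_0(\kappa)\le e^\kappa/\sqrt\kappa$. This gives $S\ge\frac12\ln(k/2U)-1$. Hence $X=F-\frac12\ln k+2$ satisfies

$$X\ge U-\tfrac12\ln U+\tfrac12\ge\tfrac12U+1 .$$

It follows that $X\ge1$ and $U\le X+\frac12\ln(2X)$. Now (16) becomes

$$\dot X\le a\,[2X+\ln(2X)+C].$$

Initially $X\le C$, by (14). At a time when $R\le1/2$ we have $X\ge3k/16$. Separating variables and using (15), we obtain

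$$h_*Q\ge\int_C^{3k/16}\frac{dX}{2X+\ln(2X)+C}\ge\frac12\ln k-C .$$

The last step holds because the integrand differs from $1/(2X)$ by a function integrable on $[1,\infty)$. This proves (a). ∎

### C. Attaining the bound

We first stretch the cluster with the wide-gap pulses of Ref. [2]. We then cancel the remaining mean field with one burst. In Steps 1 and 2, coupling and noise are switched off.

*Step 1: stretching.* Let $Z'$ attain its maximum at $\phi_+$ and its minimum at $\phi_-$. Put

$$c=Z(\phi_+)-Z(\phi_-),\qquad \Gamma(\xi)=Z(\phi_++\xi)-Z(\phi_-+\xi)-c .$$

Then $\Gamma(0)=0$ and $\Gamma'(0)=h_*$.

Let $Q_1=\ln k/(2h_*)$. Starting when $\theta=\phi_+$, apply $P$ pulses of charge $q=Q_1/P$ at intervals $(2\pi-cq)/\Omega$, with

$$K=1,\qquad\Omega\tau=\sqrt q,\qquad\Omega(\tau+\Delta)=(\phi_--\phi_+)\bmod2\pi .$$

For large $P$ the pulses do not overlap. From one pulse onset to the next, $\xi=\phi-\phi_+$ changes, modulo $2\pi$, by $q\Gamma(\xi)+O(q^{3/2})$. The resulting map is independent of $\Omega$. As $P\to\infty$, it converges uniformly to the time-$Q_1$ flow of $\dot\xi=\Gamma(\xi)$.

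On the maximal interval around $0$ containing no other zero of $\Gamma$, define

$$\Xi(\xi)=\xi\exp\int_0^\xi\Big(\frac{h_*}{\Gamma(x)}-\frac1x\Big)dx .$$

The integrand is bounded near $0$ because $\Gamma\in C^2$. The function $\Xi$ is an increasing homeomorphism onto $\mathbb R$, with $\Xi'(0)=1$ and $\Gamma\Xi'=h_*\Xi$. The flow therefore multiplies $\Xi$ by $e^{h_*Q_1}=\sqrt k$. As $k\to\infty$, the image of the traveling wave converges weakly to the law $\mu_\infty$ of $\Xi^{-1}(\mathcal N)$, where $\mathcal N$ is standard normal. This law has no atoms and depends only on $Z$.

*Step 2: centering.* Continue with a burst with $n=1$, a fixed profile $j$, strength $q'$ and resolution $P$. Choose the rotating frame so that $\psi=\xi$ at its start, and put $\zeta=\lambda q'e^{-i(\gamma+\beta)}$. The ideal map $\Phi^\zeta$ is the time-one flow of $\dot\psi=\operatorname{Im}(\zeta e^{-i\psi})$.

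For large $|\zeta|$, this map sends everything outside a short arc around $\arg\zeta+\pi$ close to $\arg\zeta$. Since $\mu_\infty$ has no atoms, there is an $r_0$, depending only on $Z$, such that

$$\Big|\int e^{i\Phi^\zeta}d\mu_\infty-\frac{\zeta}{r_0}\Big|\le\frac14\qquad\text{for }|\zeta|=r_0 . \tag{17}$$

These maps $\Phi^\zeta$ are uniformly Lipschitz. Hence, for $k\ge k_0$, (17) holds with the bound $1/2$ when $\mu_\infty$ is replaced by the stretched traveling wave. Given $k$, Step 1 and Lemma 1 allow us to fix $P$ so that it holds with the bound $3/4$ for the finite pulse trains.

*Step 3: restoring coupling and noise.* The charges are now fixed, and the whole train lasts a time $t_1=O(1/\Omega)$. By Gronwall's inequality, coupling and noise change a final phase by at most

$$e^{2Q\max|Z'|}\Big(\epsilon t_1+\sqrt{2D}\sup_{t\le t_1}|W(t)|\Big).$$

This tends to zero in mean as $\Omega\to\infty$. For large $\Omega$, the true final mean field $z(\zeta)$, taken in the rotating frame, thus obeys $|z(\zeta)-\zeta/r_0|<1$ on $|\zeta|=r_0$.

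The pulse charges (3) are real-linear in $\zeta$, and the pulse times do not depend on $\zeta$. So $z$ is continuous on the disc $|\zeta|\le r_0$ and winds once around zero on its boundary. It must vanish at some $\zeta$ in the disc. This is the topological argument behind Winfree's phase singularity [15] and the conformal barycenter [16]. The total cost is at most $Q_1+2r_0/(\lambda|\hat\jmath|)$.

Finally, the set $R=0$ is invariant for $J=0$ [17]. Indeed, free rotation and diffusion keep the first Fourier mode at zero, so they solve (13). The density therefore relaxes exponentially to the uniform one. This proves (b). ∎

## VI. Discussion and conclusion

Theorem 1 replaces the first-order entropy step of Ref. [2] by a global statement. Biphasic pulses of a fixed shape bring the entropy arbitrarily close to its absolute maximum and hold it there for most of the time. No traveling wave is assumed and no phase is measured. This effect is invisible at first order, where the response to a balanced pulse averages to zero over the onset phase. Noise is essential: without it, identical oscillators with equal phases never separate.

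Theorem 2 solves the waveform optimization for identical oscillators, up to a bounded additive term. By (14), the optimal entropy gain per unit charge over the whole passage to incoherence tends to $h_*$. This is the narrow-cluster limit of the single-pulse efficiency $h_{\max}-h_{\min}$ of Ref. [2]. Their wide-gap design is therefore asymptotically optimal among all charge-balanced currents, and one burst of bounded cost completes it.

The two theorems also bound the price of doing without feedback. For identical oscillators we have $B=\epsilon$ and $L=1$. If $\delta\le1/4$, the first block of Theorem 1 achieves $R\le1/2$, so Theorem 2(a) applies to it. Its logarithmic cost is thus of optimal order.

The results have limits. Both constructions require fast rotation. We have not optimized the threshold for $\Omega$ and do not claim that it is met by the numerical parameters of Ref. [2]. During a block, the bursts compress the phases strongly for short times. The incoherent state reached in Theorem 2(b) is unstable, so that protocol needs exact tuning, whereas Theorem 1 holds for a whole class of populations. The sharp constant for feedback-free stimulation and the minimal charge for non-identical PRCs remain open.

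## Appendix A: Proof of Lemma 1

First let $D=0$, so that $\dot\psi=J(t)Z(\psi+\Omega t)$. Split the burst into $P$ groups of $P$ consecutive pulses. Within a group $\int|J|\,dt\le Cq/P$. Freezing $\psi$ on the right-hand side therefore changes the increment of the group by $O(q^2/P^2)$.

Define $\tilde Z(\phi)=\int j(x)Z(\phi+x)dx$. Its $n$th Fourier coefficient is $\hat\jmath\lambda e^{i\gamma}/(2n)$. The frozen increment is

$$\frac{2q}{|\hat\jmath|P}\cdot\frac1P\sum_{l=0}^{P-1}\cos\Big(\frac{2\pi nl}P+\chi\Big)\tilde Z\Big(\psi+\Omega t_0+\frac{2\pi l}P\Big).$$

The average over $l$ is a Riemann sum of a Lipschitz function. It equals

$$\frac{\lambda}{2n}\operatorname{Re}\big[\hat\jmath\,e^{i(\gamma+n\psi+n\Omega t_0-\chi)}\big]+O(1/P).$$

With our choice of $\chi$, the increment of a group is

$$-\frac qP\,\frac\lambda n\sin(n\psi+\gamma+\beta)+O\Big(\frac{q+q^2}{P^2}\Big).$$

To the same accuracy, this is the increment of (4) over the time $q/P$. There are $P$ such errors, and the flow amplifies each by at most $e^{\lambda q}$. Their sum is at most $Ce^{Cq}/P$.

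For $D>0$, Gronwall's inequality bounds the distance between the noisy and the noise-free solution by

$$e^{M\int|J|dt}\sqrt{2D}\,\sup_{0\le t\le t_b}|W(t_0+t)-W(t_0)| .$$

Since $\int|J|\,dt\le Cq$, the lemma follows. ∎

## Appendix B: Proof of Lemma 2

The functions $s_\beta$ and their derivatives are bounded uniformly in $r$ and $\gamma$. We take $w_0<1$ small.

*Part (a).* An ideal echo acts on densities as $e^{wA_\beta}$, where

$$A_\beta p=(s_\beta(s_\beta p)')'=s_\beta^2p''+3s_\beta s_\beta'p'+(s_\beta s_\beta')'p .$$

By the maximum principle, $e^{wA_\beta}$ has norm at most $e^{Cw}$ on $L^\infty$. Taylor's formula then gives, in the supremum norm,

$$e^{wA_\beta}1=1+w(s_\beta s_\beta')'+O(w^2).$$

It also gives $e^{wA_\beta}f=f+O(w)$ when $f$ is any of the four functions $(s_{\beta'}s_{\beta'}')'$. Composing the four echoes and using (7), we obtain $\mathcal T1=1+O(w^2)$. The $L^2$ bound follows by integrating the Cauchy–Schwarz inequality $(\mathcal Tp)^2\le(\mathcal T1)\,\mathcal T(p^2)$.

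*Part (b).* The transition density of an ideal echo from $x_0$ to $x$ is

$$\Pi_\beta(x_0,x)=\Phi_\beta'(x)\,G_v(\xi),$$

where $\xi=\Phi_\beta(x)-\Phi_\beta(x_0)$ is reduced to $[-\pi,\pi]$ and $G_v$ is the heat kernel on the circle. Since $v\le1$, we have $G_v(\xi)\le Cv^{-1/2}e^{-\xi^2/4v}$.

Let $E_\beta=\{x:\cos(nx+\gamma+\beta)\ge0\}$. We claim that

$$\Pi_\beta(x_0,x)\le Cw^{-1/2}\qquad\text{if }x\in E_\beta\text{ or }x_0\in E_\beta . \tag{B1}$$

If $x\in E_\beta$, then $\Phi_\beta'(x)\le1/\cosh r$ by (5), and (B1) follows from $w=v\cosh^2r$.

If $x_0\in E_\beta$, the value $Y_0$ corresponding to $x_0$ satisfies $|\sin(Y_0/2)|\le e^{-r}$. Hence $|\sin(Y/2)|\le e^{-r}+n|\xi|/2$, and (5) gives $\Phi_\beta'(x)\le3e^{-r}+n^2e^r\xi^2/2$. Therefore

$$\Pi_\beta\le C\big(e^{-r}v^{-1/2}+e^rv^{1/2}\big)\le C\big(w^{-1/2}+w^{1/2}\big),$$

which proves (B1).

The first two echoes of a cycle have the transition density $\int \Pi_0(x_0,x_1)\Pi_\pi(x_1,x)\,dx_1/2\pi$, and $E_0\cup E_\pi$ is the whole circle. For $x_1\in E_0$, bound the first factor by (B1); the integral of the second is at most $e^{Cw}$. For $x_1\in E_\pi$, bound the second factor by (B1); the integral of the first is at most one. The density after two echoes is thus at most $Cw^{-1/2}$. The other two echoes increase this bound by a factor of at most $e^{Cw}$.

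*Part (c).* Rescale time so that each echo lasts $w$ and the cycles start at $\sigma_l=4wl$. The ideal process solves $dx=ss'\,dt+\sqrt2\,s\,dW$, where $s$ runs through the four functions $s_\beta$.

Run two independent copies $x,\tilde x$ on the real line, with $d=x-\tilde x\in(0,2\pi)$ initially. Let $\vartheta$ be the first time at which $d\in\{0,2\pi\}$. From then on, let the copies move together on the circle. By Itô's formula, before $\vartheta$ the function $f(d)=d(2\pi-d)$ has the drift

$$g_\beta=f'(d)\big[(s_\beta s_\beta')(x)-(s_\beta s_\beta')(\tilde x)\big]-2\big[s_\beta^2(x)+s_\beta^2(\tilde x)\big].$$

The $g_\beta$ are uniformly bounded and Lipschitz for $0\le d\le2\pi$. By (7), $\sum_\beta g_\beta\le-16$.

Within one cycle the copies move by $O(\sqrt w)$ in mean. Freeze their positions at $\sigma_l$. The expected increment of the stopped $f$ over the cycle is then at most

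$$(-16w+Cw^{3/2})\,\mathbb P(\vartheta>\sigma_l)+Cw\,\mathbb P(\sigma_l<\vartheta\le\sigma_{l+1}),$$

where the last term accounts for stopping inside the cycle. Sum over $l<m$ and use $0\le f\le\pi^2$. For small $w$ this gives

$$8wm\,\mathbb P(\vartheta>\sigma_m)\le\pi^2+Cw .$$

Thus, for some $m_0\le C/w$, any two copies meet within $m_0$ cycles with probability at least $1/2$. It follows that $\mathcal T^{m_0}$ at least halves the total variation distance between any two probability distributions.

By (a) and telescoping, $\|\mathcal T^{m_0}1-1\|_1\le Cm_0w^2\le Cw$. The distances $e_l=\|\mathcal T^{lm_0}\mu-1\|_1$ therefore satisfy $e_{l+1}\le e_l/2+Cw$, with $e_1\le2$. Hence $e_l\le Cw$ for $l\ge1+\log_2(1/w)$. Any additional cycles can be absorbed into the arbitrary initial measure $\mu$. ∎

## References

1. P. A. Tass, *Phase Resetting in Medicine and Biology* (Springer, 1999).
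2. E. T. K. Mau and M. Rosenblum, "Optimizing charge-balanced pulse stimulation for desynchronization," Chaos **32**, 013103 (2022); arXiv:2109.01446.
3. D. Wilson and J. Moehlis, "Optimal chaotic desynchronization for neural populations," SIAM J. Appl. Dyn. Syst. **13**, 276 (2014).
4. J. Moehlis, M. Zimet, and F. Rajabi, "Nearly optimal chaotic desynchronization of neural oscillators," arXiv:2509.19531.
5. D. Wilson, "Optimal open-loop desynchronization of neural oscillator populations," J. Math. Biol. **81**, 25 (2020).
6. P. A. Tass, "Effective desynchronization by means of double-pulse phase resetting," Europhys. Lett. **53**, 15 (2001).
7. Y. Kato, A. Zlotnik, J.-S. Li, and H. Nakao, "Optimization of periodic input waveforms for global entrainment of weakly forced limit-cycle oscillators," arXiv:2103.02880.
8. K. Ito, H. Kume, and H. Ishii, "Distribution control of stochastic oscillators via periodic feedforward and population-level feedback," arXiv:2507.21441.
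9. L. Yang, J. Zhang, J. Lamb, V. Voon, E. Schöll, and W. Lin, "Event-triggered stabilisation of desynchronisation in networked oscillatory systems," arXiv:2608.14907.
10. J. Ruan, Z. Liu, O. Stursberg, Y. Fan, M. van Gerven, and Y. Qin, "Charge-balanced control of linear systems: controllability, stabilizability, and periodic regulation," arXiv:2611.02288.
11. K. Pyragas et al., "Entrainment of a network of interacting neurons with minimum stimulating charge," arXiv:2005.12067.
12. S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, "Identical phase oscillators with global sinusoidal coupling evolve by Möbius group action," Chaos **19**, 043104 (2009).
13. C. Arenz, D. I. Bondar, D. Burgarth, C. Cormick, and H. Rabitz, "Amplification of quadratic Hamiltonians," arXiv:1806.00444.
14. L. Bertini, G. Giacomin, and K. Pakdaman, "Dynamical aspects of mean field plane rotators and the Kuramoto model," J. Stat. Phys. **138**, 270 (2010).
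15. A. T. Winfree, *The Geometry of Biological Time* (Springer, 1980).
16. A. Douady and C. J. Earle, "Conformally natural extension of homeomorphisms of the circle," Acta Math. **157**, 23 (1986).
17. G. Giacomin, K. Pakdaman, and X. Pellegrin, "Global attractor and asymptotic dynamics in the Kuramoto model for coupled noisy phase oscillators," Nonlinearity **25**, 1247 (2012).
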